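\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis {\bf H.}\hspace*{-0.6ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\TE}{\mathcal{T}(E)}
\newcommand{\Ce}{\mathcal{C}_\eps}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}

\begin{document}

\title[The Toda Hierarchy with Infinite-Gap Background]{Inverse Scattering Transform for the Toda Hierarchy with Infinite-Gap Background}
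\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the inverse scattering transform for the Toda hierarchy on every reflectionless background whose resolvent set is a regular Widom domain with the Direct Cauchy Theorem. For a homogeneous spectrum with $\alpha$-H\"older Green function, decay $O(n^{-\beta})$ with $\beta>1/\alpha$ on one half-line suffices. The threshold $1/\alpha$ cannot be lowered in general.
\end{abstract}

\maketitle

\section{Introduction}

The method of Gardner, Greene, Kruskal, and Miura \cite{ggkm} solves an integrable wave equation by computing scattering data, evolving them linearly, and recovering the solution from them. For the Toda lattice on a constant background it goes back to Flaschka \cite{fl}, and for the Toda hierarchy to Teschl \cite{tist}. Egorova, Michor, and Teschl extended it to perturbations with finite first moment of a finite-gap solution \cite{emt}, building on \cite{emtqps}, and later to steplike finite-gap backgrounds \cite{emtstep}.

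Much less is known if there are infinitely many gaps. The backgrounds themselves were described by Sodin and Yuditskii \cite{sy}; for their Toda dynamics see \cite{viyu}, \cite{bdlv}. Closest to our subject is the scattering theory of Volberg and Yuditskii \cite{voyu} for Szeg\H o class operators with homogeneous, purely absolutely continuous spectrum. Their conditions for the reflection coefficient to determine the operator are expressed through reproducing kernels or the spectral density, not through the decay of the perturbation. Grunert \cite{gru} derived the Gel'fand-Levitan-Marchenko (GLM) equation for Schr\"odinger operators whose gaps accumulate only at infinity. Damanik, Li, You, and Zhou \cite{dlyz} showed that first moment perturbations of small analytic quasi-periodic potentials with Diophantine frequency keep the essential spectrum purely absolutely continuous. We know of no earlier result deducing unique solvability of the inverse scattering problem on a Cantor spectrum from polynomial decay.

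Here we carry out the inverse scattering transform under either of two conditions on the initial data. The first applies to every regular Widom set $E$ with the Direct Cauchy Theorem. It asks that the perturbation be summable against the growth of the background solutions on $E$, and for finitely many gaps it follows from the first moment condition of \cite{emt}. The second applies to homogeneous $E$. It asks for decay $O(n^{-\beta})$, $\beta>1/\alpha$, as $n\to+\infty$, where $\alpha$ is a H\"older exponent of the Green function, and for no asymptotics as $n\to-\infty$. We show that $1/\alpha$ is optimal whenever the exponent $\alpha$ is attained at the top of the spectrum. For the subcritical almost Mathieu operator with Diophantine frequency the threshold is $2$, while for other homogeneous sets it can be arbitrarily large. We do not treat the borderline case $\beta=1/\alpha$, nor do we characterize the admissible scattering data.

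Section~\ref{secth} fixes the notation for the hierarchy. In Section~\ref{secivp} we show that the flow preserves the existence of a transformation operator, and Section~\ref{secap} describes the backgrounds. The main estimate, which produces transformation operators, is proved in Section~\ref{secsr}. Section~\ref{secist} contains our main results, Theorems~\ref{thmtime} and~\ref{thmglm}, and Section~\ref{secsharp} the counterexamples.

\section{The Toda hierarchy}\label{secth}

We refer to \cite[Chapter~12]{tjac} for the Lax formalism. All Jacobi operators
\[
(Hf)(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n)
\]
in $\ell^2(\Z)$ are assumed to satisfy

\begin{hypo}\label{hab}
The sequences $a$, $b$ are real and bounded, and $\inf_n a(n)>0$.
\end{hypo}

\noindent
We write $W(f,h)=a(n)(f(n)h(n+1)-f(n+1)h(n))$ for the Wronskian and $G(z,m,n)=\int(z-x)^{-1}d\mu_{mn}(x)$ for the entries of $G(z)=(z-H)^{-1}$. The letters $C$, $c$ denote positive constants which may change from line to line.

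Fix a real polynomial $p$ of degree $r+1$ and let $P=p(H)_+-p(H)_-$, where $\pm$ indicates the strictly upper and lower triangular parts. The $r$-th equation of the hierarchy is
\begin{equation}\label{lax}
\dot H(t)=[P(t),H(t)].
\end{equation}
It has a unique global solution in $\ell^\infty\oplus\ell^\infty$, and H.\ref{hab} is preserved. Moreover, $H(t)=U(t)H(0)U(t)^{-1}$ with the real orthogonal propagator $\dot U=PU$, $U(0)=I$.

As in the QR method of Symes \cite{sym}, put $X_\pm(t)=U(t)e^{\pm tp(H(0))}$. Then
\begin{equation}\label{X}
\dot X_\pm=\big(P(t)\pm p(H(t))\big)X_\pm,\qquad H(t)X_\pm(t)=X_\pm(t)H(0).
\end{equation}
The generator is a bounded band matrix, upper triangular for $+$ and lower triangular for $-$. By the Dyson series, $X_\pm$ and $X_\pm^{-1}$ are triangular in the same way, with positive diagonals. These operators and $U$ are bounded on $\ell^2$ and $\ell^\infty$, also with any exponential weight. Thus they can be applied to any solution of $H(0)u=zu$, and
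\begin{equation}\label{UX}
U(t)u=e^{\mp tp(z)}X_\pm(t)u
\end{equation}
solves the same equation for $H(t)$. Its entries depend continuously on $z$, $u(0)$, $u(1)$.

\section{The initial value problem}\label{secivp}

In this section $H$ and $H_q$ are arbitrary. Objects belonging to $H_q$ carry the index $q$, and
\[
v(n)=|a(n)-a_q(n)|+|b(n)-b_q(n)|.
\]
A \emph{transformation operator at $+\infty$} for $(H,H_q)$ is a real upper triangular matrix $K$ with rows $K_n\in\ell^2$ such that
\begin{equation}\label{defK}
HK=KH_q,\qquad \lim_{n\to+\infty}\|K_n-\delta_n\|=0.
\end{equation}
We call it \emph{uniform} if $\|\Pi_N(K-I)\|\to0$ as $N\to+\infty$, where $\Pi_N$ is the projection onto $\ell^2([N,\infty))$. At $-\infty$ one uses lower triangular matrices. Comparing entries in \eqref{defK} gives $K(n,n)>0$ and
\begin{equation}\label{ab}
\begin{split}
a(n)&=a_q(n)\frac{K(n+1,n+1)}{K(n,n)},\\
b(n)&=b_q(n)+a_q(n)\frac{K(n,n+1)}{K(n,n)}-a_q(n-1)\frac{K(n-1,n)}{K(n-1,n-1)}.
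\end{split}
\end{equation}
In particular, $v(n)\to0$ as $n\to+\infty$.

\begin{lemma}\label{lemK}
Let $H(t)$, $H_q(t)$ solve \eqref{lax}. If $K(0)$ is a (uniform) transformation operator at $\pm\infty$ at time $0$, then $K(t)=X_\pm(t)K(0)X_{q,\pm}(t)^{-1}$ is one at time $t$.
\end{lemma}

\begin{proof}
We treat $+\infty$ and $t>0$. By \eqref{X}, $K(t)$ is upper triangular and $H(t)K(t)=K(t)H_q(t)$. The entries of \eqref{lax} are polynomials in neighboring coefficients, so
\[
v(n,t)\le v(n,0)+C\int_0^t\max_{|m-n|\le r+2}v(m,s)\,ds.
\]
By Gronwall's inequality, $v_N(t)=\sup_n\min(1,e^{n-N})v(n,t)$ satisfies $v_N(t)\le e^{Ct}v_N(0)$ with $C$ independent of $N$. Hence $v_N(t)\to0$ as $N\to\infty$, locally uniformly in $t$. The map $M\mapsto\Pi_NM$ is multiplicative on upper triangular matrices, so \eqref{X} implies $\|\Pi_N(X_+-X_{q,+})\|\to0$. Now write
\[
K(t)-I=X_+(K(0)-I)X_{q,+}^{-1}+(X_+-X_{q,+})X_{q,+}^{-1}.
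\]
This settles the uniform case. In general, since $X_+$ is bounded on $\ell^\infty$, the $n$-th row of the first term has norm at most $C\sup_{m\ge n}\|K_m(0)-\delta_m\|$.
\end{proof}

\section{Almost periodic infinite-gap solutions}\label{secap}

Let $E\subset\R$ be compact and let $\Omega=\ol\C\setminus E$ be regular for the Dirichlet problem. Denote its Green function by $g(z,x)$, put $g(z)=g(z,\infty)$, and let $\om$ be harmonic measure at $\infty$. Multivalued functions on $\Omega$ with single-valued modulus lift to character automorphic functions on the unit disk, with $0$ lying over $\infty$. Hardy and Smirnov classes and inner and outer factors refer to this lift. For numerical values we use the corresponding branch on $\ol\C\setminus[\min E,\max E]$ and, on $\R$, its limit from above.

\begin{hypo}\label{hE}
The critical points $\xi_j$ of $g$ satisfy Widom's condition $\sum_jg(\xi_j)<\infty$, and the Direct Cauchy Theorem holds:
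\begin{equation}\label{dct}
\frac1{2\pi\I}\int_E\big(f(\lam-\I0)-f(\lam+\I0)\big)d\lam=\lim_{z\to\infty}zf(z)
\end{equation}
for all single-valued $f$ of Smirnov class with $f(\infty)=0$ and $f(\cdot\pm\I0)\in L^1(E)$.
\end{hypo}

\noindent
We assume H.\ref{hE} from now on. Then $d\om=\om'd\lam$ with $\om'>0$ a.e.\ on $E$. The hypothesis holds if $E$ is \emph{homogeneous}, that is, if $|E\cap(\lam-\delta,\lam+\delta)|\ge c\delta$ for $\lam\in E$, $0<\delta\le1$ (see \cite{joma}, \cite{sy}).

Let $B_x$ be the Blaschke product with $|B_x|=e^{-g(\cdot,x)}$ and $B_x(\infty)>0$. Let $B=B_\infty$, normalized by $(zB)(\infty)>0$, and $\Delta=\prod_jB_{\xi_j}$. Their characters are $\chi_B$, $\chi_\Delta$. The Hardy space $H^2(\chi)$ of functions with character $\chi$ has the norm
\[
\|f\|^2=\frac12\int_E\big(|f(\lam+\I0)|^2+|f(\lam-\I0)|^2\big)d\om.
\]
Let $k^\chi$ be its reproducing kernel at $\infty$, normalized by $\|k^\chi\|=1$. It is real to the right of $E$.

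Our backgrounds form the set $\TE$ of reflectionless operators with spectrum $E$, that is, $\re G_q(\lam,n,n)=0$ for all $n$ and a.e.\ $\lam\in E$. They are almost periodic. We use the following results of Sodin and Yuditskii \cite{sy}. See also \cite{voyu2} for the generality of H.\ref{hE}, and \cite{has} for (F3).

\begin{itemize}
\item[(F1)] The operators $H_q\in\TE$ correspond bijectively to the characters $\chi$ in such a way that the Baker-Akhiezer functions
\[
\psi_{q,+}(\cdot,n)=B^nk^{\chi\chi_B^{-n}},\qquad
\psi_{q,-}(\cdot,n)=B^{-n}k^{\chi_\Delta\chi^{-1}\chi_B^{n}}
\]
solve $H_q\psi=z\psi$. The $\psi_{q,+}(\cdot,m)$, $m\ge n$, form an orthonormal basis of $B^nH^2(\chi\chi_B^{-n})$, and $\psi_{q,-}=\Delta\ol{\psi_{q,+}}$ on $E$.
\item[(F2)] The Wronskian $W_q=W(\psi_{q,+},\psi_{q,-})=-\Delta B/B'$ is independent of $\chi$, and $BW_q$ is outer. On $E$ we have $W_q/\Delta=\I/(\pi\om')$.
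\item[(F3)] The inner factor of $k^\chi$ is a Blaschke product, and $\chi\mapsto k^\chi$ is continuous from the compact character group to $H^2$ of the disk. There are analytic functions $h_\chi$ with character $\chi$ such that $|h_\chi|\le1$ and $h_\chi(\infty)\to1$ as $\chi\to1$.
\item[(F4)] (\cite[Theorem~D]{sy}) Let $m$ be meromorphic in $\Omega$ with $\im m(z)/\im z<0$. If its finite poles $x_j$ satisfy $\sum_jg(x_j)<\infty$, then $m$ is an outer function times a quotient of Blaschke products.
\end{itemize}
By (F1), on compact subsets of $\C\setminus E$,
\begin{equation}\label{expb}
|\psi_{q,\pm}(z,n)|\le C|B(z)|^{\pm n},\qquad n\in\Z.
\end{equation}
Since $W_q(z)\ne0$, it follows that $B(z)^{\mp n}\psi_{q,\pm}(z,n)\not\to0$ as $n\to\pm\infty$.

Let $\Phi$ be the multivalued analytic function, real at $\infty$, whose real part solves the Dirichlet problem in $\Omega$ with boundary values $p$. Set
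\[
\Theta=\Phi-p.
\]
Then $e^{t\Phi}$ is bounded for each $t\in\R$, and $|e^{t\Theta}|=1$ on $E$. For homogeneous $E$ the linearization in the next lemma is due to \cite{viyu}.

\begin{lemma}\label{lemBA}
If $H_q(t)$ solves \eqref{lax} and $H_q(0)\in\TE$, then $H_q(t)\in\TE$ and
\[
\psi_{q,\pm}(z,\cdot,t)=e^{\mp t\Theta(z)}U_q(t)\psi_{q,\pm}(z,\cdot,0)=e^{\mp t\Phi(z)}X_{q,\pm}(t)\psi_{q,\pm}(z,\cdot,0).
\]
\end{lemma}

\begin{proof}
The last two expressions agree by \eqref{UX}. For the upper sign, call their entries $u_n$. The first expression shows that the $u_n$ are orthonormal. The second shows that $(B^{-n}u_n)(\infty)>0$ and that the $u_m$, $m\ge n$, span $B^nH^2(\chi_t\chi_B^{-n})$, where $\chi_t$ is $\chi$ times the character of $e^{-t\Phi}$. Hence $u_n=B^nk^{\chi_t\chi_B^{-n}}$. Since $H_q(t)u=zu$, the operator $H_q(t)$ is the element of $\TE$ with character $\chi_t$. The identity for the lower sign follows on $E$ by conjugation. It extends to $\Omega$ because both sides lie in $B^{-n}H^2$.
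\end{proof}

\section{Short range perturbations}\label{secsr}

Let $H_q\in\TE$. The function
\begin{equation}\label{s}
s(z,n,k)=\frac{\psi_{q,+}(z,n)\psi_{q,-}(z,k)-\psi_{q,-}(z,n)\psi_{q,+}(z,k)}{W_q(z)}
\end{equation}
solves $H_qs=zs$ in $n$, with $s(z,k,k)=0$ and $s(z,k-1,k)=1/a_q(k-1)$. For $k>n$ it is therefore a real polynomial of degree $k-n-1$. Put
\[
w(j)=1+\sup\{|s(\lam,n,k)|:\ \lam\in E,\ |n-k|\le j\}.
\]

\begin{hypo}\label{hsr}
One of the following conditions holds.
\begin{itemize}
\item[(A)] For some $H_q'\in\TE$, possibly equal to $H_q$,
\[
\sum_{n\ge0}\big(w(n)v(n)+w'(n)v'(-n)\big)<\infty,
\]
where $w'$, $v'$ are formed with $H_q'$ in place of $H_q$.
\item[(B)] $E$ is homogeneous, $g(z)\le C\dist(z,E)^\alpha$ for some $\alpha>0$, and $v(n)=O(n^{-\beta})$ as $n\to+\infty$ for some $\beta>1/\alpha$.
\end{itemize}
\end{hypo}

\begin{remark}\label{remex}
(i) By \eqref{expb}, \eqref{s}, and the maximum principle inside the curves $g=\delta$, we have $w(n)\le C_\delta e^{\delta n}$ for all $\delta>0$. So exponential decay always implies (A).

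(ii) If $E$ has finitely many band edges $E_j$, then on $E$
\[
|s(\lam,n,k)|\le2|G_q(\lam,n,n)G_q(\lam,k,k)|^{1/2}\le C\prod\nolimits_j|\lam-E_j|^{-1/2}.
\]
Schur's polynomial inequality on each band gives $w(n)=O(n)$. Hence (A) contains the hypothesis of \cite{emt}.

(iii) A homogeneous set is uniformly perfect, so its Green function is always H\"older continuous. For an example take $a_q=1$ and $b_q(n)=2\tau\cos2\pi(n\vartheta+x)$ with $0<\tau<1$ and Diophantine $\vartheta$. The Lyapunov exponent vanishes on the spectrum \cite{bj}. Thus it equals $g$, and $H_q$ is reflectionless by Kotani theory (for a.e.\ $x$, hence for all $x$ by compactness of $\TE$). The spectrum is homogeneous \cite{lyzz}, and the integrated density of states is $1/2$-H\"older \cite{aj}. By the Thouless formula so is $g$, and (B) holds as soon as $\beta>2$.
\end{remark}

For $0<\eps\le1$ let $\Ce$ be the positively oriented boundary of
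\[
\{x+\I y:\ \dist(x,E)\le\eps,\ |y|\le\eps\}.
\]
It consists of finitely many rectangles, on which $\eps\le\dist(z,E)\le2\eps$. Its length in any vertical strip of width $\eps$ is at most $C\eps$. The following lemma is a character automorphic variant of a theorem of Zinsmeister \cite{zin}. We prove it by the two-constants argument familiar from the Logvinenko-Sereda theorem.

\begin{lemma}\label{lemhom}
Let $E$ be homogeneous. For all $\chi$, all $f\in H^2(\chi)$, and $0<\eps\le1$,
\[
\eps\max_{\Ce}\frac{|f|^2}{|W_q|}+\oint_{\Ce}\frac{|f|^2}{|W_q|}|dz|\le C\|f\|^2,
\]
where $C$ depends only on $E$.
\end{lemma}

\begin{proof}
By (F2), $Z=Bf^2/W_q$ is of Smirnov class and $\int_E|Z(\lam\pm\I0)|d\lam\le2\pi\|f\|^2$. Fix $\varrho$ with $E\subset(-\varrho,\varrho)$. Then $|Z(z)|\le C\|f\|^2|z|^{-2}$ for $|z|\ge\varrho$. We claim that
\begin{equation}\label{H1}
\sup_{y\ne0}\int_\R|Z(x+\I y)|dx\le C\|f\|^2.
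\end{equation}
We may assume that $Z$ is bounded: otherwise multiply it by the outer function of modulus $\min(1,M/|Z|)$ and use Fatou's lemma as $M\to\infty$. Then $Z$ is in $H^1$ of both half-planes, and $\phi(x)=\max_\pm|Z(x\pm\I0)|^{1/2}$ is in $L^2(\R)$.

Let $x\in(-\varrho,\varrho)\setminus E$ and $\delta=\dist(x,E)$. Bound $\log|Z(x)|$ by its mean over the disk of radius $\delta/2$ about $x$, and then apply the Poisson inequality in each half-plane. This yields $\log\phi(x)\le\int q_x\log\phi$ with a probability density $q_x(\xi)$ comparable to $\delta/(\delta^2+(\xi-x)^2)$. By homogeneity, some subset of $E$ has $q_x$-mass $\eta$, where $\eta\in(0,1)$ depends only on $E$. Jensen's inequality on this subset and on its complement gives
\[
\phi(x)\le C\big(\mathcal M(\ind_E\phi)(x)\big)^\eta\big(\mathcal M\phi(x)\big)^{1-\eta},
\]
where $\mathcal M$ is the Hardy-Littlewood maximal operator. By H\"older's inequality and the maximal theorem,
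\[
\|\phi\|_{L^2}^2\le C\|f\|^2+C\|f\|^{2\eta}\|\phi\|_{L^2}^{2-2\eta}.
\]
Thus $\|\phi\|_{L^2}\le C\|f\|$, which proves \eqref{H1}.

Finally, bound $|Z(z)|$, $z\in\Ce$, by its mean over the disk of radius $\eps$ about $z$. Both $\eps\max_{\Ce}|Z|$ and $\oint_{\Ce}|Z||dz|$ are then at most $C\eps^{-1}\iint_{|y|<2\eps}|Z|\,dx\,dy\le C\|f\|^2$. Since $|B|\ge c$ on $\Ce$, the lemma follows.
\end{proof}

For a matrix $Y$ with rows $Y_k\in\ell^2$ define $\Gamma(Y)$ by its rows,
\[
\Gamma(Y)_n=\sum_{k>n}Y_k\,s(H_q,n,k).
\]
Whenever these series converge, the initial conditions for $s$ give
\begin{equation}\label{comm}
H_q\Gamma(Y)-\Gamma(Y)H_q=Y.
\end{equation}
If $Y(k,m)=0$ for $m<k-1$, then $\Gamma(Y)$ is upper triangular, as $s(\cdot,n,k)$ has degree $k-n-1$. Here is our main estimate.

\begin{lemma}\label{lemkey}
Let $E$ be as in (B). If $Y$ is bounded and $Y_k=0$ unless $1\le k\le L$, then $\|\Pi_0\Gamma(Y)\|\le CL^{1/\alpha}\|Y\|$.
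\end{lemma}

\begin{proof}
Choose $\eps=L^{-1/\alpha}$, so that $|B|^{-L}=e^{Lg}\le C$ on $\Ce$. For all $n$, $k$ we have
\[
\ind_{k>n}\,s(z,n,k)=\frac{\psi_{q,+}(z,n)\psi_{q,-}(z,k)}{W_q(z)}-G_q(z,n,k).
\]
Insert this into Cauchy's formula for $s(H_q,n,k)$. The last term contributes nothing, because $G_qYG_q$ is analytic in $\Omega$ and $O(z^{-2})$ at $\infty$. Let $y$ be finitely supported in $[0,\infty)$, let $f=\sum_ny(n)\psi_{q,+}(\cdot,n)$, and let $u\in\ell^2$. Then
\begin{equation}\label{cont}
y^{T}\Gamma(Y)u=\frac1{2\pi\I}\oint_{\Ce}\frac{f(z)}{W_q(z)}\sum_{k=1}^L\psi_{q,-}(z,k)\big(YG_q(z)u\big)(k)\,dz.
\end{equation}
The functions $B^L\psi_{q,-}(\cdot,k)$, $1\le k\le L$, are orthonormal in a single space $H^2(\chi')$. Applying Lemma~\ref{lemhom} to their linear combinations we find
\[
\sum_{k=1}^L|\psi_{q,-}(z,k)|^2\le C\eps^{-1}|W_q(z)|,\qquad z\in\Ce.
\]
The same lemma gives $\oint_{\Ce}|f|^2|W_q|^{-1}|dz|\le C\|y\|^2$. Since $\oint_{\Ce}|z-\lam|^{-2}|dz|\le C/\eps$ for $\lam\in E$, the spectral theorem gives $\oint_{\Ce}\|G_q(z)u\|^2|dz|\le C\eps^{-1}\|u\|^2$. By Cauchy-Schwarz, \eqref{cont} is bounded by $C\eps^{-1}\|Y\|\|y\|\|u\|$.
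\end{proof}

\begin{theorem}\label{thmK}
In case (A) there are transformation operators at $+\infty$ for $(H,H_q)$ and at $-\infty$ for $(H,H_q')$. In case (B) there is a uniform transformation operator at $+\infty$ for $(H,H_q)$.
\end{theorem}

\begin{proof}
By reflection it suffices to consider $+\infty$. Let $V=H-H_q$ and $N=2^{J}$. For real upper triangular matrices indexed by $[N,\infty)$ consider the equation
\[
K=I-\Gamma(VK).
\]
Only the rows $k>N$ of $VK$ enter. In case (A) we use $\|s(H_q,n,k)\|\le w(k-n)\le w(k-1)$ to get
\[
\sup_{n\ge N}\|\Gamma(VK)_n\|\le2\sum_{k\ge N}w(k)v(k)\ \sup_{n\ge N}\|K_n\|.
\]
In case (B) we split the rows of $VK$ into the blocks $2^j<k\le2^{j+1}$, and Lemma~\ref{lemkey} gives
\[
\|\Pi_N\Gamma(VK)\|\le C\sum_{j\ge J}2^{j(1/\alpha-\beta)}\|K\|.
\]
For large $N$ the contraction principle provides a solution in the respective norm. The same estimates with $N\to\infty$ give the required limits. By \eqref{comm}, $HK=KH_q$ holds in the rows $n>N$. The recursion $a(n-1)K_{n-1}=K_n(H_q-b(n))-a(n)K_{n+1}$ defines the remaining rows.
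\end{proof}

\section{Inverse scattering transform}\label{secist}

Let $H(t)$ solve \eqref{lax} and suppose that H.\ref{hsr} holds at $t=0$. Let the backgrounds evolve by \eqref{lax} as well. By Lemma~\ref{lemK} the conclusions of Theorem~\ref{thmK} hold for all $t$. We omit $t$ when it is fixed. The Jost solution
\[
\psi_+(z,n)=\sum_{m\ge n}K(n,m)\psi_{q,+}(z,m)
\]
solves $H\psi_+=z\psi_+$, has the character of $\psi_{q,+}$, and satisfies
\begin{equation}\label{jost}
B^{-n}\psi_+(\cdot,n)\in H^2,\qquad\lim_{n\to+\infty}\big\|B^{-n}\big(\psi_+(\cdot,n)-\psi_{q,+}(\cdot,n)\big)\big\|=0.
\end{equation}
By \eqref{expb} and the sentence after it, $\psi_+(z,\cdot)$ is nontrivial and square summable near $+\infty$ for every $z\in\C\setminus E$, and \eqref{jost} determines it uniquely. Wronskians are independent of $n$, so letting $n\to\infty$ in $L^1(\om)$ we get from (F1), (F2)
\begin{equation}\label{wr}
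W(\psi_+,\ol{\psi_+})=\frac{\I}{\pi\om'}\quad\text{a.e.\ on }E.
\end{equation}

For $\im z>0$ let $\varphi(z,\cdot)$ be the solution which is square summable near $-\infty$ and satisfies $W(\psi_+,\varphi)=1$. Then
\begin{equation}\label{green}
G(z,m,n)=\psi_+(z,m)\varphi(z,n),\qquad m\ge n,
\end{equation}
so $\varphi$ has boundary values a.e.\ on $E$. By \eqref{wr}, the scattering relation
\begin{equation}\label{scat}
\varphi(\lam,n)=-\I\pi\om'(\lam)\big(\ol{\psi_+(\lam,n)}+R(\lam)\psi_+(\lam,n)\big)
\end{equation}
defines the \emph{reflection coefficient} $R$ a.e.\ on $E$. For $\im z>0$ we have $-\I W(\ol\varphi,\varphi)=2\im z\sum_{k\le n}|\varphi(z,k)|^2>0$. Hence on $E$
\begin{equation}\label{Rle1}
\pi\om'(1-|R|^2)=-\I W(\ol\varphi,\varphi)\ge0.
\end{equation}

The \emph{norming measure} $\gam$ on $\R\setminus E$ is defined by
\begin{equation}\label{gam}
d\mu_{mn}(x)=\psi_+(x,m)\ol{\psi_+(x,n)}\,d\gam(x),\qquad m,n\in\Z.
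\end{equation}
To see that it exists, fix $x_0\in\R\setminus E$, choose $k$ with $\psi_+(x_0,k)\ne0$, and put $u_n=\psi_+(\cdot,n)/\psi_+(\cdot,k)$. By \eqref{green}, the functions $u_n$ and $G(\cdot,m,n)-u_mu_nG(\cdot,k,k)$ are analytic near $x_0$ and real on $\R$. So $d\gam=|\psi_+(\cdot,k)|^{-2}d\mu_{kk}$ there. At an eigenvalue $\rho_j\notin E$ the mass of $\gam$ is the usual norming constant
\[
\gam_j=\Big(\sum_{n\in\Z}|\psi_+(\rho_j,n)|^2\Big)^{-1}.
\]
We call $(R,\gam)$ the \emph{scattering data}. One-sided data of this form are used for the Korteweg-de Vries equation on zero background in \cite{ryb}.

\begin{theorem}\label{thmtime}
Assume H.\ref{hE}, and H.\ref{hsr} at $t=0$. Then for all $t\in\R$
\[
R(\lam,t)=e^{2t\Theta(\lam)}R(\lam,0),\qquad d\gam(x,t)=e^{2t\re\Theta(x)}d\gam(x,0).
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lemK} and~\ref{lemBA} together with \eqref{UX} give
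\[
U(t)\psi_+(z,\cdot,0)=e^{t\Theta(z)}\psi_+(z,\cdot,t).
\]
Since $U(t)$ conjugates the spectral projections, \eqref{gam} yields the claim for $\gam$. Next, $U(t)\varphi(z,\cdot,0)=e^{tp(z)}X_-(t)\varphi(z,\cdot,0)$ is square summable near $-\infty$, because $X_-$ is bounded and lower triangular. It is therefore proportional to $\varphi(z,\cdot,t)$, and the same holds for the boundary values. By \eqref{scat} these boundary values are
\[
-\I\pi\om'e^{-t\Theta}\big(\ol{\psi_+(\lam,\cdot,t)}+e^{2t\Theta}R(\lam,0)\psi_+(\lam,\cdot,t)\big),
\]
which proves the claim for $R$.
\end{proof}

It remains to recover $H(t)$. For real $y\in\ell^2([n,\infty))$ put $\hat y=\sum_my(m)\psi_{q,+}(\cdot,m)$, and let $\mathcal D_n$ be the set of those $y$ with $\hat y\in L^2(\gam)$. On $\mathcal D_n$ consider the real symmetric form
\begin{equation}\label{Q}
Q(y_1,y_2)=\re\int_E\hat y_1\big(\ol{\hat y_2}+R\hat y_2\big)d\om+\int_{\R\setminus E}\hat y_1\ol{\hat y_2}\,d\gam.
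\end{equation}
It involves only $H_q$ and the scattering data. By \eqref{Rle1} both of its terms are nonnegative on the diagonal. The first term is the metric introduced in \cite{voyu}.

\begin{theorem}\label{thmglm}
Assume H.\ref{hE}, and H.\ref{hsr} at $t=0$. For all $t\in\R$ and $n\in\Z$ the following holds.

(i) The spectral measures of $H(t)$ are purely absolutely continuous on $E$.

(ii) The GLM equation
\begin{equation}\label{glm}
Q(y,\kappa)=y(n)\quad\text{for all }y\in\mathcal D_n
\end{equation}
has exactly one solution $\kappa\in\mathcal D_n$, and $K_n=\kappa/\sqrt{\kappa(n)}$. Hence, through \eqref{ab}, $H(t)$ is determined by $H_q(0)$ and the scattering data at $t=0$.

(iii) In case (B) we have $\mathcal D_n=\ell^2([n,\infty),\R)$, and \eqref{glm} takes the form
\begin{equation}\label{glm2}
K(n,m,t)+\sum_{l\ge n}K(n,l,t)F(l,m,t)=\frac{\delta_{nm}}{K(n,n,t)},\qquad m\ge n,
\end{equation}
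where
\begin{align*}
F(l,m,t)={}&\re\int_Ee^{2t\Theta(\lam)}R(\lam,0)\psi_{q,+}(\lam,l,t)\psi_{q,+}(\lam,m,t)\,d\om(\lam)\\
&+\int_{\R\setminus E}e^{2t\re\Theta(x)}\psi_{q,+}(x,l,t)\ol{\psi_{q,+}(x,m,t)}\,d\gam(x,0).
\end{align*}
The operator $I+F$ is bounded and boundedly invertible on $\ell^2([n,\infty))$.
\end{theorem}

\begin{proof}
Note that $\hat K_n=\psi_+(\cdot,n)$, so $K_n\in\mathcal D_n$ by \eqref{gam}. By \eqref{green} and \eqref{scat}, the absolutely continuous part of $\mu_{mn}$ has the density $\om'\re\big(\psi_+(m)(\ol{\psi_+(n)}+R\psi_+(n))\big)$ on $E$. Therefore
\begin{equation}\label{pars}
Q(K_m,K_n)=\delta_{mn}-\mu^{\rm sing}_{mn}(E).
\end{equation}
For (i) and (ii) it now suffices to show that $Q$ is positive definite and that
\begin{equation}\label{rep}
Q(y,K_n)=\frac{y(n)}{K(n,n)},\qquad y\in\mathcal D_n.
\end{equation}
We will use the Weyl function $m_+=a(n)\psi_+(\cdot,n+1)/\psi_+(\cdot,n)$. It is meromorphic in $\Omega$. For $\im z>0$ it satisfies $\im m_+<0$ and $|G(z,n,n)|\le1/|\im m_+(z)|$.

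\emph{Case (B).} By \eqref{wr} we have $|\im m_+|=1/h$ on $E$, where $h=2\pi\om'|\psi_+(\cdot,n)|^2\ind_E\in L^1(\R)$. Let $\mathcal P$ denote the Poisson integral at $z=\lam+\I\eps$, $\lam\in E$, $0<\eps\le1$. Homogeneity and Cauchy-Schwarz give
\[
c\le\mathcal P[\ind_E]^2\le\mathcal P[h]\,\mathcal P[\ind_E/h]\le\mathcal P[h]\,|\im m_+(z)|.
\]
Thus $\mathcal P[\mu_{nn}]\le C\mathcal P[h]$. On the other hand, by the relative Fatou theorem, $\mathcal P[h]/\mathcal P[\mu_{nn}]\to0$ as $\eps\downarrow0$ for $\mu_{nn}^{\rm sing}$-a.e.\ $\lam$. This proves (i), and by \eqref{pars} the rows $K_m$ are $Q$-orthonormal.

Since $K$ is uniform and triangular with positive diagonal, it is bounded and boundedly invertible on $\ell^2([n,\infty))$. So every real $y$ in this space can be written as $y=\sum_{m\ge n}d_mK_m$ with $\|d\|$ comparable to $\|y\|$. The transforms of the partial sums are Cauchy in $L^2(\gam)$ and converge pointwise to $\hat y$. Hence $y\in\mathcal D_n$, $Q(y,y)=\|d\|^2$, and $Q(y,K_n)=d_n=y(n)/K(n,n)$. This proves (ii). Part (iii) follows, since $Q(\delta_l,\delta_m)=\delta_{lm}+F(l,m,t)$ by (F1) and Theorem~\ref{thmtime}.

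\emph{Case (A).} The transformation operator at $-\infty$ gives a second Jost solution $\psi_-$, with the mirror image of \eqref{jost} and with $W(\ol{\psi_-},\psi_-)=\I/(\pi\om')$ on $E$. Put $D=W(\psi_+,\psi_-)$, so that $\varphi=\psi_-/D$. Then \eqref{Rle1} becomes
\begin{equation}\label{unit}
1-|R|^2=|W_q/D|^2>0\quad\text{a.e.\ on }E.
\end{equation}
As $Q(y,y)\ge\int_E(1-|R|)|\hat y|^2d\om$, the form $Q$ is positive definite.

We have $BD\in H^1$ and $(BD)(\infty)>0$. The zeros of $D$ are the eigenvalues $\rho_j\notin E$ of $H$, and therefore $\sum_jg(\rho_j)<\infty$. By \eqref{green} and \eqref{gam} these zeros are simple, $\gam=\sum_j\gam_j\delta_{\rho_j}$, and $\varphi(\cdot,n)$ has the residue $\gam_j\ol{\psi_+(\rho_j,n)}$ at $\rho_j$.

Next we show that $BD$ has no singular inner factor. The poles of $m_+$ are zeros of an $H^2$ function, so (F4) applies to $m_+$. It shows that the singular inner factor $S$ of $B^{-n}\psi_+(\cdot,n)$ does not depend on $n$. By \eqref{jost} and (F3), a subsequence of these functions converges in $H^2$ to some $k^{\chi'}$. Hence $S$ divides $k^{\chi'}$, and $S$ is constant by (F3). The same argument applies to $\psi_-$. Now (F4), applied to $G(\cdot,n,n)=\psi_+(\cdot,n)\psi_-(\cdot,n)/D$, proves the assertion.

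Let $y\in\mathcal D_n$ and consider the single-valued meromorphic function
\[
Z=\hat y\,\varphi(\cdot,n)=\frac{\hat y}{\psi_+(\cdot,n)}G(\cdot,n,n).
\]
We have $Z(\bar z)=\ol{Z(z)}$, and $zZ(z)\to y(n)/K(n,n)$ as $z\to\infty$. By the previous paragraph $Z\prod_jB_{\rho_j}$ is of Smirnov class. By \eqref{scat}, $Z$ is integrable on $E$. Its residues $r_j=\gam_j\hat y(\rho_j)\ol{\psi_+(\rho_j,n)}$ are absolutely summable by Cauchy-Schwarz.

We remove all but finitely many poles, using a device from \cite{pey}. As $J\to\infty$, the products $\prod_{j>J}B_{\rho_j}$ tend to $1$ locally uniformly, and so do their characters $\chi_J$. By (F3), the function $u_J=h_{\chi_J^{-1}}\prod_{j>J}B_{\rho_j}$ is single-valued with $|u_J|\le1$ and $u_J(\infty)\to1$. Since $\|u_J-1\|^2\le2-2\re u_J(\infty)$, we have $u_J\to1$ pointwise in $\Omega$ and in measure on both sides of $E$. Applying \eqref{dct} to $u_JZ$ minus its principal parts gives
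\[
u_J(\infty)\frac{y(n)}{K(n,n)}=\frac1{2\pi\I}\int_E\big((u_JZ)(\lam-\I0)-(u_JZ)(\lam+\I0)\big)d\lam+\sum_{j\le J}u_J(\rho_j)r_j.
\]
By dominated convergence the right-hand side tends to $-\frac1\pi\im\int_EZ\,d\lam+\sum_jr_j$. By \eqref{scat} this equals $Q(y,K_n)$, which proves \eqref{rep}.
\end{proof}

\begin{remark}
(i) If there are only finitely many eigenvalues in case (A), then $Q$ is bounded and \eqref{glm} again takes the form \eqref{glm2}. In the finite-gap case, the data $R_+$ and $\gam_{+,j}$ of \cite{emt} are ours multiplied by $\psi_{q,+}(\lam,0,t)/\ol{\psi_{q,+}(\lam,0,t)}$ and $|\psi_{q,+}(\rho_j,0,t)|^2$, respectively. The normalization (F1) has no poles in the gaps, so the Dirichlet eigenvalues need no separate treatment.

(ii) The proof in case (B) uses only homogeneity of $E$ and uniformity of $K$. For finitely many gaps and $\sum_{n\ge0}nv(n)<\infty$, uniformity follows by a Hilbert-Schmidt estimate from the bound $|K(n,m)|\le C\sum_{k\ge\lfloor(n+m)/2\rfloor}v(k)$, $m>n\ge0$, of \cite{emtqps}. Thus both theorems also hold in the steplike setting of \cite{emtstep}.

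(iii) The idea of deriving orthogonality from \eqref{dct} is taken from \cite{voyu}, where the spectrum is assumed to be $E$ and absolutely continuous. Uniqueness holds here because Theorem~\ref{thmK} places the Jost solutions themselves in $H^2$, and not only their products with the transmission coefficient.
\end{remark}

The proof also yields a conservation law.

\begin{corollary}
Suppose that (A) holds at $t=0$ with $H_q'=H_q$. Then for all $t$
\[
\log\prod_{n\in\Z}\frac{a(n,t)}{a_q(n,t)}=\sum_jg(\rho_j)+\frac12\int_E\log\big(1-|R(\lam,0)|^2\big)d\om(\lam),
\]
and all three terms are finite.
\end{corollary}

\begin{proof}
We have shown that the transmission coefficient $T=W_q/D$ is an outer function divided by $\prod_jB_{\rho_j}$. By \eqref{unit} and Theorem~\ref{thmtime}, the right-hand side equals $\log|T(\infty,t)|$. If $K_\pm$ denote the two transformation operators, then $T(\infty)=1/(K_+(0,0)K_-(0,0))$. By \eqref{ab} and its mirror image, this is the product on the left.
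\end{proof}

\section{Sharpness of the decay rate}\label{secsharp}

On a constant background it is known that inverse square tails can destroy uniqueness (see \cite{adm} for the Schr\"odinger equation) and can create an eigenvalue at a band edge \cite[Appendix]{dlyz}. On an infinite-gap background this can happen for much faster decay.

\begin{theorem}\label{thmsharp}
Let $E$ be homogeneous, $H_q\in\TE$, and $\lam_0=\max E$. Suppose $g(\lam_0+\eps)\ge c\eps^\alpha$ for $0<\eps\le1$, and let $0<\beta<1/\alpha$. Then there are pairwise different Jacobi operators $H_\sigma$, $\sigma\ge0$, each with $v(n)=O(|n|^{-\beta})$ as $|n|\to\infty$, such that:

(i) $\lam_0$ is an eigenvalue of $H_0$.

(ii) For $z\ne\lam_0$ there is a linear bijection $\psi\mapsto\psi_\sigma$ from the solutions of $H_0\psi=z\psi$ to those of $H_\sigma\psi=z\psi$, continuous in $z$ and real for real $z$, with
\[
|\psi_\sigma(n)-\psi(n)|\le C_{z,\sigma}\,e^{-c|n|^{1-\alpha\beta}}\big(|\psi(n)|+|\psi(n+1)|\big).
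\]
If $\psi\in\ell^2(\Z)$, then $\|\psi_\sigma\|=\|\psi\|$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be multiplication by $(1+|n|)^{-\beta}$ and put $u_\eta=(\lam_0+\eta+\Lambda-H_q)^{-1}\delta_0$ for $\eta>0$. The operator being inverted is strictly positive with nonpositive off-diagonal entries, so $u_\eta\ge0$. From $\sum_m\Lambda(m)u_\eta(m)^2\le u_\eta(0)$ we get $u_\eta(0)\le1$ and then $u_\eta(m)\le(1+|m|)^{\beta/2}$.

Fix $n$ and let $\eps=\Lambda(2n)$. Then, entrywise,
\[
(\lam_0+\eps-H_q)u_\eta\le\delta_0+\ind_{|m|>2|n|}u_\eta.
\]
By (F1) and Lemma~\ref{lemhom}, $0\le G_q(\lam_0+\eps,n,m)\le C\eps^{-1}e^{-c\eps^\alpha|n-m|}$. Consequently
\[
u_\eta(n)\le\frac C\eps\Big(e^{-c\eps^\alpha|n|}+\sum_{|m|>2|n|}(1+|m|)^{\beta/2}e^{-c\eps^\alpha|m|/2}\Big)\le Ce^{-c|n|^{1-\alpha\beta}},
\]
uniformly in $\eta$. A pointwise limit $u\ge0$ along a sequence $\eta\downarrow0$ obeys the same bound and solves $(\lam_0+\Lambda-H_q)u=\delta_0$, which forces $u(0)>0$. Hence
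\[
H_0=H_q-\Lambda+u(0)^{-1}\langle\delta_0,\cdot\rangle\delta_0
\]
satisfies $H_0u=\lam_0u$. Denote its coefficients by $a$, $b$.

We now use the double commutation method of Gesztesy and Teschl \cite{gt}. With $d_n=1+\sigma\sum_{m\le n}u(m)^2$ set
\begin{align*}
a_\sigma(n)&=a(n)\frac{\sqrt{d_{n-1}d_{n+1}}}{d_n},\\
b_\sigma(n)&=b(n)+\sigma\Big(\frac{a(n)u(n)u(n+1)}{d_n}-\frac{a(n-1)u(n-1)u(n)}{d_{n-1}}\Big).
\end{align*}
The decay of $u$ gives $v(n)=O(|n|^{-\beta})$. The operators $H_\sigma$ are different, because $\prod_{n<0}a_\sigma(n)^2/a(n)^2=d_0/d_{-1}$ is strictly increasing in $\sigma$.

For a solution of $H_0\psi=z\psi$ let $I_n$ be the Wronskian $W(u,\psi)$ at $n$ divided by $z-\lam_0$. Then $I_n-I_{n-1}=u(n)\psi(n)$. Using this identity, substitution shows that
\[
\psi_\sigma(n)=\frac{d_n\psi(n)-\sigma u(n)I_n}{\sqrt{d_{n-1}d_n}}=\frac{d_{n-1}\psi(n)-\sigma u(n)I_{n-1}}{\sqrt{d_{n-1}d_n}}
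\]
solves $H_\sigma\psi_\sigma=z\psi_\sigma$. The estimate in (ii) follows from the decay of $u$, and it implies that the map is injective. Multiplying the two expressions for $\psi_\sigma(n)$ gives
\[
\psi_\sigma(n)^2=\psi(n)^2-\sigma\Big(\frac{I_n^2}{d_n}-\frac{I_{n-1}^2}{d_{n-1}}\Big).
\]
An eigenfunction may be taken real, so summation over $n$ proves the last claim.
\end{proof}

For $\beta>1$ the perturbations are summable. Jost solutions, now understood as solutions asymptotic to $\psi_{q,+}$ at $+\infty$, then still exist for $z\notin E$ and for a.e.\ $\lam\in E$, by variation of constants. The map in (ii) takes Jost solutions to Jost solutions and Weyl solutions to Weyl solutions, and it preserves the norms of eigenfunctions. So all $H_\sigma$ have the same scattering data $(R,\gam)$. Thus both absolute continuity and uniqueness fail below the threshold $1/\alpha$.

\begin{remark}
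(i) Comparison with the convex hull of $E$ shows that $g(\lam_0+\eps)\ge c\eps^{1/2}$ always holds. In particular, the threshold $2$ in Remark~\ref{remex}~(iii) is exact.

(ii) Exact thresholds can be arbitrarily large. For $1/2<\theta<1$ consider the homogeneous set
\[
E=\{0\}\cup\bigcup_{j\ge0}[-2^{-j},-\theta2^{-j}],
\]
and let $E_\infty$ be the same union over $j\in\Z$. Up to a factor there is exactly one positive harmonic function $M$ on $\C\setminus E_\infty$ which is symmetric about $\R$ and vanishes continuously on $E_\infty$ \cite{ben}. Hence $M(2z)=2^\alpha M(z)$. Here $\alpha>0$ since $M(0)=0$, and $\alpha\le1/2$ by Harnack's inequality in $\C\setminus(-\infty,0]$. By the maximum principle in a small disk about $0$ whose boundary misses $E$, the functions $g$ and $M$ are comparable near $0$. Scaling and the square root behavior at the band edges now give $g(\eps)\ge c\eps^\alpha$ for $\eps\le1$ and $g(z)\le C\dist(z,E)^\alpha$. So $1/\alpha$ is the exact threshold for this set.

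As $\theta\uparrow1$, every limit of $M/M(1)$ is positive and harmonic off a countable closed set, hence constant. Therefore $\alpha\to0$. In particular, no fixed moment condition suffices for all homogeneous backgrounds.
\end{remark}

\end{document}
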